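\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}
\title[Two-dimensional Coxeter systems]
{A short proof of Hosaka's theorem on two-dimensional Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosaka proved that if a group has two Coxeter generating sets with
two-dimensional Davis-Vinberg complexes, then an automorphism carries the
reflections of one onto the reflections of the other. We give a short proof of
this theorem, of his description of the generators that fail to be reflections,
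and of his corollary on Coxeter diagrams. Beyond elementary facts, we use only
the classical theorem on the Tits cone. The point is that such a generator and
all its neighbours lie in a single finite group, which in dimension two leaves
room for only one neighbour.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

This note gives a short proof of the main results of T.~Hosaka's paper
\cite{Ho}. Let $(W,S)$ be a \emph{Coxeter system}: the set $S$ is finite and
\[
W=\langle\, S \mid (st)^{m(s,t)}=1 \text{ whenever } m(s,t)<\infty \,\rangle,
\]
where $m$ is symmetric, $m(s,s)=1$, and $m(s,t)\in\{2,3,\dots,\infty\}$ for
$s\ne t$. We write $R_S$ for the set of \emph{reflections}, that is, of
conjugates of elements of $S$. For $T\subset S$ we put $W_T=\langle T\rangle$,
and we call $T$ \emph{spherical} if $W_T$ is finite. The \emph{diagram} of
$(W,S)$ has vertex set $S$, and its \emph{edges} are the pairs $\{s,t\}$ with
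$2\le m(s,t)<\infty$. Such an edge carries the label $m(s,t)$, and its ends are
\emph{neighbours}. Two systems are \emph{isomorphic} if their labelled diagrams
are.

The group $W$ determines neither the diagram nor the reflections.

\begin{Example}\label{ex1}
The dihedral group $\langle a,b\mid a^2=b^2=(ab)^6=1\rangle$ has a second
Coxeter generating set $\{a,\ bab,\ (ab)^3\}$. Its diagram is a triangle with
labels $2,2,3$.
\end{Example}

\begin{Example}\label{ex2}
Suppose that $s$ has a single neighbour $t$ and that $m(s,t)=2$. Replacing $s$
by $st$ gives a Coxeter generating set with the same diagram, although
$st\notin R_S$.
\end{Example}

Deciding which diagrams define isomorphic groups is the isomorphism problem for
Coxeter groups. Howlett and M\"uhlherr reduced it to the case of generating sets
with the same reflections (see \cite[Section~4]{Mu}), using the work of
Franzsen, Howlett and M\"uhlherr \cite{FHM}. Fioravanti \cite{F} has recently
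supplied the last step of its solution, which concerns that case. Before these
developments, Hosaka showed that Example~\ref{ex2} accounts for every change of
reflections between systems with two-dimensional Davis-Vinberg complexes. His
work extends results of Kaul \cite{K} and of Brady, McCammond, M\"uhlherr and
Neumann \cite{BMMN}.

\begin{Remark}
The dimension of the Davis-Vinberg complex $\Sigma(W,S)$ is the largest size of
a spherical subset of $S$. Thus $\dim\Sigma(W,S)\le2$ means that
\begin{equation}\label{dim}
\text{any three distinct elements of $S$ generate an infinite group.}\tag{$*$}
\end{equation}
We work with this condition and make no further use of the complex.
\end{Remark}

Section~2 recalls the Tits cone, Section~3 contains two lemmas on rotations, and
Section~4 proves the following three statements. They are Theorems~1 and~2 and
Corollary~3 of \cite{Ho}.

\begin{Thm}\label{thm1}
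Let $\phi:W\to W'$ be a group isomorphism, where the Coxeter systems $(W,S)$ and
$(W',S')$ satisfy \eqref{dim}. Take $s\in S$ with $\phi(s)\notin R_{S'}$. Then
exactly one triple $(t,s',t')\in S\times S'\times S'$ has the following
properties:
\begin{enumerate}
\item[(a)] $t$ is the only neighbour of $s$, and $m(s,t)=2$;
\item[(b)] $t'$ is the only neighbour of $s'$, and $m'(s',t')=2$;
\item[(c)] for some $w\in W'$ we have $\phi(s)=ws't'w^{-1}$,
$\phi(t)=wt'w^{-1}$ and $\phi(W_{\{s,t\}})=wW'_{\{s',t'\}}w^{-1}$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm2}
If two Coxeter systems $(W,S)$ and $(W,S')$ satisfy \eqref{dim}, then $W$ has a
Coxeter generating set $S''$ with $(W,S'')\cong(W,S)$ and $R_{S''}=R_{S'}$.
\end{Thm}

\begin{Cor}\label{cor3}
Under the same hypothesis, $|S|=|S'|$, and for every $m\ge2$ the two diagrams
have equally many edges labelled $m$.
\end{Cor}

The proof in \cite{Ho} starts from a theorem that matches the maximal spherical
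subsets of the two systems. It then locates $s$ in this matching, using the
description of involutions by longest elements, the criterion for two generators
to be conjugate, and fixed points in the CAT(0) space $\Sigma(W,S)$. Two further
results of \cite{BMMN}, on sets of reflections, give Theorem~\ref{thm2} and
Corollary~\ref{cor3}. We need none of these. Instead we place $s$ and all its
neighbours in one finite group $D$ and apply \eqref{dim} to $D$. This gives (a)
at once. Parts (b) and (c) follow by exchanging the two systems.

Some of the ideas are borrowed. Lemma~\ref{fix} is a linear version, for all
rotations, of Hosaka's observation that a half-turn fixes a single point of
$\Sigma(W,S)$ (proof of \cite[Lemma~3.2]{Ho}). The automorphism used for
Theorem~\ref{thm2} is also his. Testing an involution against the finite
subgroups that contain it is the idea behind the \emph{finite continuation} of
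\cite{FHM}; see also \cite[Section~2]{MN}. For involutions, Lemma~\ref{rot} can
be extracted from \cite[Lemmas~13, 17 and~20]{FHM}, which rest on theorems of
Tits and Kilmoyer about parabolic subgroups. Our contribution is the direct
route to these facts and the deduction in Section~4, which does not require the
computation of finite continuations in \cite{FHM}.

\section{Basics on Coxeter groups and Tits cones}

Let $(W,S)$ be any Coxeter system. The elementary facts in this section can be
found in \cite[Chapter~5]{Hu}. An element of $W$ is \emph{even} or \emph{odd}
according to its image under the homomorphism $\varepsilon_S:W\to\{\pm1\}$ that
sends all of $S$ to $-1$.

\begin{Definition}
An \emph{edge subgroup} is a conjugate of $W_E$, where $E$ is an edge. The even
elements of an edge subgroup are its \emph{rotations}.
\end{Definition}

If $E=\{s,t\}$ has label $m$, then $W_E$ is dihedral of order $2m$. Its
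rotations are the powers of $st$, and its other elements are reflections. A
rotation of order two is central in $W_E$.

The dual of the geometric representation is the action of $W$ on $\R^S$ given by
\[
(sx)_u=x_u+2\cos\bigl(\pi/m(s,u)\bigr)\,x_s\qquad(s,u\in S),
\]
where $\pi/\infty=0$. The fixed space of $s$ is the hyperplane $x_s=0$. If
$\{s,t\}$ is an edge with label $m$, then $st$ transforms the pair of
coordinates $(x_s,x_t)$ by a matrix with eigenvalues $e^{\pm2\pi i/m}$. Hence
\begin{equation}\label{plane}
\text{each rotation $z\ne1$ of $W_{\{s,t\}}$ has fixed space $\{x_s=x_t=0\}$.}
\end{equation}

For $T\subset S$, put
\[
C_T=\{x\in\R^S : x_s=0 \text{ for } s\in T,\ x_s>0 \text{ for } s\notin T\}.
\]
Let $\Omega$ be the union of the sets $wC_T$ with $w\in W$ and $T$ spherical.
This is the interior of the Tits cone. We quote the following classical result;
see \cite[Theorem~2]{V} or \cite[Appendix~D.2]{D}, and for (ii) also
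\cite[Section~5.13]{Hu}.

\begin{Theorem}[Tits, Vinberg]\label{tits}
\leavevmode
\begin{enumerate}
\item[(i)] The set $\Omega$ is convex.
\item[(ii)] If $wC_T$ meets $C_{T'}$, then $T=T'$ and $w\in W_T$. In particular,
every point of $C_T$ has stabilizer $W_T$.
\end{enumerate}
\end{Theorem}

Thus points of $\Omega$ have finite stabilizers. Moreover, every finite subgroup
of $W$ fixes a point of $\Omega$, namely the barycentre of any of its orbits in
$\Omega$.

\section{Lemmas on rotations}

In this section $(W,S)$ satisfies \eqref{dim}.

\begin{Lemma}\label{fix}
Let $E$ be an edge and let $z\ne1$ be a rotation of $W_E$. Then the set of fixed
points of $z$ in $\Omega$ is $C_E$.
\end{Lemma}

\begin{proof}
Certainly $z$ fixes $C_E$ pointwise. Choose $p\in C_E$, and let $q\in\Omega$ be
fixed by $z$. By \eqref{plane}, the two coordinates indexed by $E$ vanish on the
segment $[p,q]\subset\Omega$. If $q_u\le0$ for some $u\notin E$, then the
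coordinate $u$ also vanishes somewhere on this segment. That point of $\Omega$
is fixed by the infinite group $W_{E\cup\{u\}}$, which is impossible. So
$q\in C_E$.
\end{proof}

\begin{Lemma}\label{rot}
\leavevmode
\begin{enumerate}
\item[(i)] An element of finite order is $1$, a reflection, or a rotation of an
edge subgroup. In particular, $R_S$ is the set of odd elements of finite order.
\item[(ii)] If $z\ne1$ is a rotation of an edge subgroup $D$, then every finite
subgroup containing $z$ lies in $D$.
\item[(iii)] If $E$ and $F$ are edges and $W_E$ is conjugate to $W_F$, then
$E=F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The element fixes a point of $\Omega$, so it is conjugate into some finite
$W_T$. Here $|T|\le2$ by \eqref{dim}.

(ii) After conjugating, $D=W_E$. The finite subgroup fixes a point of $\Omega$.
By Lemma~\ref{fix} this point lies in $C_E$, so its stabilizer is $D$.

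(iii) If $W_E=wW_Fw^{-1}$, then $W_E$ fixes $wC_F$ pointwise. Hence
$wC_F\subset C_E$ by Lemma~\ref{fix}, and $E=F$ by Theorem~\ref{tits}~(ii).
\end{proof}

\section{Proof of the main results}

We identify $W'$ with $W$ by means of $\phi$. From now on, then, $S$ and $S'$
are two Coxeter generating sets of $W$, both satisfying \eqref{dim}.
Theorem~\ref{thm1} takes the following form.

\begin{Theorem}\label{main}
For each $s\in S\setminus R_{S'}$ there is exactly one triple
$(t,s',t')\in S\times S'\times S'$ such that
\begin{enumerate}
\item[(a)] $t$ is the only neighbour of $s$, and $m(s,t)=2$;
\item[(b)] $t'$ is the only neighbour of $s'$, and $m'(s',t')=2$;
\item[(c)] $s=ws't'w^{-1}$, $t=wt'w^{-1}$ and
$W_{\{s,t\}}=wW_{\{s',t'\}}w^{-1}$ for some $w\in W$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By Lemma~\ref{rot}~(i) for $S'$, the involution $s$ is a rotation of an edge
subgroup $D=wW_{E'}w^{-1}$ of $(W,S')$. So $s$ is central in $D$, and $|D|\ge4$.
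It follows that $s$ has a neighbour $t\in S$, since otherwise
$W=\langle s\rangle*W_{S\setminus\{s\}}$ and $s$ commutes only with $1$ and $s$.

Each neighbour of $s$ generates a finite group together with $s$, so it lies in
$D$ by Lemma~\ref{rot}~(ii) for $S'$. But the finite group $D$ contains at most
two elements of $S$, by \eqref{dim}. Hence $t$ is the only neighbour of $s$, and
$m(s,t)=2$ because $s$ is central in $D$.

(c) Apply Lemma~\ref{rot}~(ii) for $S$ to the rotation $st\in D$. It gives
$D\subset W_{\{s,t\}}$, so $D=\{1,s,t,st\}$. Thus $E'$ has label $2$, and the
two $S'$-reflections in $D$ are $st$ and $t$. Write $E'=\{s',t'\}$ so that
$ws'w^{-1}=st$ and $wt'w^{-1}=t$. Then (c) holds.

(b) Being conjugate to $st$, the element $s'$ is even for $S$, so
$s'\notin R_S$. By (a) with the two systems exchanged, $s'$ has only one
neighbour. This neighbour is $t'$, and we have seen that $m'(s',t')=2$.

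For uniqueness, note that (a) determines $t$. If $(t,s'',t'')$ is another such
triple, then (c) shows that $s''$ is conjugate to $st$, and hence to $s'$. By
(b), there is a homomorphism $W\to\{\pm1\}$ that sends $s'$ to $-1$ and the rest
of $S'$ to $1$. Therefore $s''=s'$, and then $t''=t'$ by (b).
\end{proof}

The next statement gives Theorem~\ref{thm2}, with $S''=\psi(S)$.

\begin{Theorem}\label{auto}
There is an automorphism $\psi$ of $W$ with $R_{\psi(S)}=R_{S'}$.
\end{Theorem}

\begin{proof}
For $s\in S\setminus R_{S'}$, let $t_s$ be the only neighbour of $s$. By
Theorem~\ref{main}~(c), both $t_s$ and $st_s$ lie in $R_{S'}$. Put
$\psi(s)=st_s$ for these $s$, and $\psi(u)=u$ for $u\in S\cap R_{S'}$. In
particular $\psi(t_s)=t_s$. The only defining relations involving such an $s$
are $s^2=1$ and $(st_s)^2=1$, and $\psi$ interchanges them. So $\psi$ extends to
an endomorphism of $W$. Its square is the identity, so it is an automorphism.

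Since $\psi(S)\subset R_{S'}$, we have
$\varepsilon_{\psi(S)}=\varepsilon_{S'}$. The two systems therefore have the
same odd elements of finite order. By Lemma~\ref{rot}~(i), they have the same
reflections.
\end{proof}

Finally we obtain Corollary~\ref{cor3}.

\begin{Corollary}
We have $|S|=|S'|$, and for every $m\ge2$ the two diagrams have equally many
edges labelled $m$.
\end{Corollary}

\begin{proof}
Each element of $\psi(S)\subset R_{S'}$ fixes a hyperplane of $\R^{S'}$. The
intersection of these $|S|$ hyperplanes is fixed by all of $W$. It therefore
lies in every coordinate hyperplane, and so it is $\{0\}$. Hence $|S|\ge|S'|$,
and equality follows by symmetry.

By Lemma~\ref{rot}~(ii), edge subgroups are maximal finite subgroups.
Conversely, a maximal finite subgroup of order greater than $2$ contains an even
element $z\ne1$, so it is an edge subgroup by Lemma~\ref{rot}~(i) and~(ii). By
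Lemma~\ref{rot}~(iii), the number of edges labelled $m$ is thus the number of
conjugacy classes of maximal finite subgroups of order $2m$. This number depends
only on $W$.
\end{proof}

\end{document}
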